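# Van Hove Coupling in the Three-Band Model: The Breathing Mode as the Exact Ground State at Weak Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

The O–O bond stretching mode has been identified as the main Jahn–Teller partner of the van Hove singularity (vHs) in the CuO₂ plane. The evidence comes from comparing a few frozen distortions and from cluster simulations. We prove a global statement for the static three-band model. At the van Hove filling and sufficiently weak coupling, the energy has exactly two minimizers among all Cu–O bond distortions, periodic or not. They are the $(\pi,\pi)$ breathing patterns, in which the $x$ and $y$ stretches have equal weight. This holds for every Cu–O splitting and a large class of force constants, and the proof does not need an exact particle–hole symmetry.

We also bound the polaronic effects. After complete lattice relaxation, each added carrier still costs a fixed fraction of the rigid-lattice gap, however the carriers are arranged. The ground-state bands have an extended vHs at both edges of the gap.

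## I. Introduction

Bond stretching phonons have long been known to couple strongly to the half-filled antibonding band of the cuprates [1]. Markiewicz [2] computed the three-band dispersion for six frozen distortions. He found the largest gap for a one-dimensional O–O stretch at $Q=(\pi,\pi)$, which splits the vHs, and built a polaronic theory on that mode. Later simulations of three-orbital models found a breathing pattern at one hole per cell. They used quantum phonons on $4\times4$ cells [3] and classical phonons on up to $16\times16$ cells [4].

A comparison of selected patterns cannot establish a ground state. In the one-band bond model, the $(\pi,\pi)$ patterns studied by Tang and Hirsch [5] were later found to lie above a state containing many wave vectors [6]. Small clusters, for their part, cannot resolve the exponentially small gaps of weak coupling.

Exact ground-state results exist for the half-filled Peierls ring [7,8], the static Holstein model [9] and graphene [10,11]. All rely on particle–hole symmetry or reflection positivity. Neither is available here: the three bands are five-sixths full, and the antibonding levels depend nonlinearly on the distortion. To our knowledge, the ground state of the three-band problem has not previously been determined rigorously.

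The theorem is stated in Section II, and its proof consists of three calculations. First, the optimal distortion is shown to be uniformly small (Section III.A and Appendix B). Second, the energy is bounded below by a local polynomial plus a positive remainder, and the two together are shown to stiffen every competing mode (Sections III.B–E, Appendices C and D). Third, the same remainder is used to control added carriers (Section IV). Appendix A collects the zone averages, and Section V discusses the limits of the result.

## II. Structural Instability of the CuO₂ Plane

### A. Starting Hamiltonian

Take $N=L^2$ cells with periodic boundary conditions and $L$ even. The Cu at site $j$ is joined to four oxygens by links $(j,e)$, with $e\in\{\pm e_1,\pm e_2\}$. After the orbital signs are gauged away, the hopping on a link is $t(1+y_{je})$, where $y_{je}$ is proportional to the contraction of that link. We set $t=1$. All $4N$ variables are free, apart from the fixed-area condition

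$$\sum_{j,e}y_{je}=0,\tag{1}$$

which is assumed throughout. As in the analytic treatment of Ref. [2], there is no O–O hopping and no explicit repulsion. The ions are static.

Let $T$ be the $N\times2N$ Cu–O hopping matrix and $\Delta$ the Cu–O splitting. The one-electron Hamiltonian is

$$H=\begin{pmatrix}\Delta/2&T\\T^\dagger&-\Delta/2\end{pmatrix}.$$

It has $N$ levels at $-\Delta/2$. The others are $\pm f(\lambda)$, where $f(\lambda)=\sqrt{\Delta^2/4+\lambda}$ and $\lambda$ runs over the eigenvalues of $M=TT^\dagger$:

$$M_{jj}=\sum_e(1+y_{je})^2,\qquad M_{j,j+e}=(1+y_{je})(1+y_{j+e,-e}).\tag{2}$$

At $y=0$ we have $M=4+A$, where the adjacency matrix $A$ has dispersion $\epsilon_k=2\cos k_1+2\cos k_2$. With $n$ holes, the energy is, up to a constant,

$$E_n(y)=\kappa\,y\cdot Uy-(\text{sum of the } n\text{ highest levels of }H,\text{ counting spin}).\tag{3}$$

For $n=N$ the Fermi level lies at the saddle points $k_X=(\pi,0)$ and $k_Y=(0,\pi)$. Weak coupling means large stiffness $\kappa$.

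We call an object *invariant* if it is unchanged by lattice translations and by the point group of the square about a Cu site. The force constant matrix $U$ is real, symmetric, invariant and of finite range. Its symbol $U(q)$ acts on $\hat y(q)\in\mathbb C^4$, where $\hat y_e(q)=N^{-1/2}\sum_je^{-iq\cdot j}y_{je}$.

Let $\sigma_j=(-1)^{j_1+j_2}$, and write $\sigma$ also for the breathing pattern $y_{je}=\sigma_j$. We normalize $\sigma\cdot U\sigma=4N$. Let $\Pi$ project $\mathbb C^4$ onto the vectors with $w_e=w_{-e}$. We assume:

- **(U1)** $U(q)\ge u_0>0$ for all $q$.
- **(U2)** $U(0)\ge1$ on the range of $\Pi$. That is, uniform dilation and shear are at least as stiff as breathing.

Two standard cases are included.

1. Cu–O springs give $U=1$. Both atoms may move, so all six distortions of Ref. [2] and their superpositions compete.
2. The Cu atoms may be fixed, as in Refs. [3,4], with *arbitrary* stable invariant finite-range force constants for the oxygens. Then $y_{je}=-y_{j+e,-e}$. To satisfy (U1) and (U2), give unit stiffness to the complementary variables $y_{je}=y_{j+e,-e}$, and afterwards restrict the theorem to the physical subspace.

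### B. The Breathing State

For $y=\delta\sigma$, Eq. (2) gives

$$M=m+v\sigma+aA,\qquad m=4(1+\delta^2),\quad v=8\delta,\quad a=1-\delta^2.$$

Since $\sigma$ anticommutes with $A$, we have $(M-m)^2=\omega^2$, where $\omega$ is diagonal in $k$ with

$$\omega_k=\sqrt{a^2\epsilon_k^2+v^2}.$$

Write $\langle\cdot\rangle$ for the average over $k$, and put

$$G=\langle1/\omega\rangle,\qquad\mu=f(m),\qquad\mu_0=f(4).$$

Then $E_N(\delta\sigma)/N=4\kappa\delta^2-\langle f(m+\omega)\rangle$. This is stationary in $\delta$ when

$$\kappa=\left\langle\frac{1+(8-a\epsilon^2/4)/\omega}{2f(m+\omega)}\right\rangle=\frac{4G}{\mu}+O(1).\tag{4}$$

Appendix A shows that, for large $\kappa$ and $L$, Eq. (4) has a root

$$\delta=4\exp\!\left(-\pi\sqrt{\kappa\mu_0/2}\right)\left[1+O(\kappa^{-1/2})\right].\tag{5}$$

From now on $\delta$ is this root. The square root in the exponent is the familiar $\ln^2$ enhancement at a vHs [12]. The gap is $f(m+v)-f(m-v)\simeq8\delta/\mu$.

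### C. Main Result

**Theorem.** *Fix any real $\Delta$ and any $U$ satisfying (U1) and (U2). There are $\kappa_0$ and $c>0$ such that, for $\kappa\ge\kappa_0$ and all even $L\ge L_0(\kappa)$:*

*(i) The only minimizers of $E_N$ are $y=\pm\delta\sigma$.*

*(ii) For every hole number $n$ and every distortion $y$,*

$$E_n(y)+\mu n\ \ge\ E_N(\delta\sigma)+\mu N+c\,\delta\,|n-N|.\tag{6}$$

Below, $c$, $C$ and the constants in $O(\cdot)$ are independent of $\kappa$, $L$ and $y$. Unlabelled norms are $\ell^2$ norms, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

## III. Energy of an Arbitrary Distortion

### A. Reduction to Small Amplitudes

Put $B=M-m$ and

$$F(x)=2\mu[f(m+x)-\mu]=x\,r(x),\qquad r(x)=\frac{2\mu}{f(m+x)+\mu}.$$

Define the rescaled grand potential

$$\Xi_\nu(y)=\kappa\mu\,y\cdot Uy-\operatorname{Tr}\Phi_\nu(B),\qquad\Phi_\nu=\max(F-\nu,0).$$

For $|\nu|\le v/4$, the best choice is to put holes in exactly the antibonding levels with $F>\nu$. Hence

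$$\mu[E_n(y)+\mu n]+\nu n/2\ \ge\ \Xi_\nu(y),\tag{7}$$

with equality for $n=N$, $y=\pm\delta\sigma$. We shall prove the following.

**Proposition.** *There is $c_1>0$ such that, for $|\nu|\le c_1v$, the only minimizers of $\Xi_\nu$ are $\pm\delta\sigma$.*

By Eq. (7), part (i) of the Theorem follows by taking $\nu=0$. Part (ii) follows by taking $\nu=-c_1v\,\mathrm{sign}(n-N)$.

We use two small parameters,

$$\tau=u_0/80,\qquad\eta=e^{-\gamma\sqrt\kappa}.$$

The constant $\gamma>0$ is fixed first, small enough for Appendices A and B, and $\kappa$ is then taken large. In particular $v<\eta^4$ and $cG\le\kappa\le CG$.

**Lemma 1** (Appendix B). *For $|\nu|\le v/4$, $\Xi_\nu$ has a minimizer, and every minimizer satisfies $\|y\|_\infty\le\eta^4$.*

We therefore assume $\|y\|_\infty\le\eta^4$ from here on. The spectrum of $B$ then lies in $[-5,5]$.

### B. Polynomial Lower Bound

For each $k$ we majorize $\Phi_0$ by a polynomial that touches it at the two breathing levels $\pm\omega_k$. Interpolation bounds of this kind are familiar from point configurations [13].

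Fix a polynomial $\psi$ with $\psi(0)=0$, $\psi'(0)=1$ and $|\psi|\le\tau$ on $[-10,10]$. For example, $\psi(x)=x(1-x^2/100)^l$ with $l$ large will do. Define

$$\ell_k(x)=r(\omega_k)+r'(\omega_k)\psi(x-\omega_k),\qquad p_k(x)=\frac{(x+\omega_k)^2\ell_k(x)}{4\omega_k}+C_1(x^2-\omega_k^2)^2.$$

On $[0,5]$ we have $r\le r(0)=1$ and $|r'|\le1$. So for $|x|\le5$,

$$1-\omega_k-\tau\le\ell_k(x)\le1+\tau,\qquad\ell_k(x)=1+O(\omega_k+|x|).\tag{8}$$

**Lemma 2.** *For a sufficiently large constant $C_1$ and all $|x|\le5$,*

$$p_k(x)-\Phi_0(x)\ge(1-2\tau)\frac{(|x|-\omega_k)^2}{4\omega_k}.$$

*Both sides vanish at $x=\pm\omega_k$.*

*Proof.* Drop the index $k$. For $x\le0$ we have $(x+\omega)^2=(|x|-\omega)^2$ and $\Phi_0=0$. For $x\ge0$, use $(x+\omega)^2=(x-\omega)^2+4x\omega$ and $|\ell-r|\le C(x-\omega)^2$. In both cases

$$p-\Phi_0\ge(|x|-\omega)^2\left[\frac{\ell}{4\omega}-C|x|+C_1s^2\right],\qquad s=|x|+\omega.$$

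By Eq. (8), the bracket exceeds $(1-2\tau)/4\omega$ by at least $\tau/4s-C'+C_1s^2$. This is nonnegative for all $s>0$ once $C_1$ is large. The values at $\pm\omega$ follow by substitution. ∎

Apply Lemma 2 to $B$ in each plane wave $|k\rangle$ and sum over $k$:

$$\Xi_0(y)\ge P(y)+(1-2\tau)D(y),\tag{9}$$

where

$$P=\kappa\mu\,y\cdot Uy-\sum_k\langle k|p_k(B)|k\rangle,\qquad D=\sum_k\frac{\langle k|(|B|-\omega_k)^2|k\rangle}{4\omega_k}.$$

At $y=\pm\delta\sigma$ we have $D=0$, and Eq. (9) is an equality. By Eq. (4), $\Xi_0(s\sigma)$ is stationary at $s=\delta$. Its lower bound $P(s\sigma)$ touches it there, so it is stationary too.

The powers of $B$ in $p_k(B)$ have bounded range. Their coefficients are functions of $\omega$ whose real-space matrix elements are $O(G)$. Thus $P$ is an invariant sum of *local* polynomials in $y$, with bounded degree and range and with coefficients $O(G)$.

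### C. Harmonic Part

Two quantities measure the distance from the pair of breathing states. With $\varphi_j=\frac14\sum_ey_{je}$, put

$$\zeta_j=\varphi_j^2-\delta^2,\qquad Z^2=\sum_{j,e}(y_{je}-\varphi_j)^2+\sum_{\langle jj'\rangle}(\varphi_j+\varphi_{j'})^2.$$

Both vanish only for $y=\pm\delta\sigma$.

For $w\in\mathbb C^4$, let $w^\parallel=\frac12\sum_ew_e$, and let $w^\perp$ be the part orthogonal to the constant vector. Up to constant factors,

$$Z^2\asymp\sum_q\left(|\hat y^\perp(q)|^2+|q-Q|^2|\hat y^\parallel(q)|^2\right).\tag{10}$$

We shall use the following fact twice.

**(S)** Suppose an invariant quadratic form of bounded range has coefficients $O(K)$ and vanishes on $\sigma$. Then the $\parallel\parallel$ entry of its symbol is $O(K|q-Q|^2)$, and the mixed entries are $O(K|q-Q|)$. In particular the form is $O(KZ^2)$.

Indeed, at $q=Q$ the point group permutes the four components, and the constant vector spans its fixed subspace. That vector is therefore an eigenvector of the symbol, with eigenvalue zero. By inversion symmetry, the $\parallel\parallel$ entry is even in $q-Q$.

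Let $P_2$ be the quadratic part of $P$. Put $c_*=P_2(\sigma)/N$ and $\tilde P=P_2-c_*\|\varphi\|^2$, so that $\tilde P$ vanishes on $\sigma$.

The part $W$ of $M$ that is linear in $y$ has matrix elements

$$\langle k+q|W|k\rangle=N^{-1/2}\,\alpha\cdot\hat y(q),\qquad\alpha_e=2+e^{ik\cdot e}+e^{-i(k+q)\cdot e}.\tag{11}$$

Note that $|\alpha|^2\le64$.

**Lemma 3** (Appendix C). *We have*

$$P(y)-P(\delta\sigma)=\tilde P(y)+O(G)\left(\|\zeta\|^2+\|\zeta\|Z+\eta^4Z^2\right).$$

*Moreover $\tilde P(y)=\sum_q\tilde P_q(\hat y(q))$, where, with $x_k=\epsilon_k-4\delta^2$,*

$$\tilde P_q(w)=4G\,w^\dagger U(q)w-\left\langle\frac{\ell_k(x_{k+q})\,|\alpha\cdot w|^2}{4\omega_k}\right\rangle+O(|w|^2).\tag{12}$$

### D. The Remainder

The form $\tilde P$ need not be positive. The missing stiffness comes from $D$. Define

$$J(k,k')=\frac18\left(\frac1{\omega_k}+\frac1{\omega_{k'}}-\frac4{\omega_k+\omega_{k'}}\right)\ge0,$$

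$$\Omega_q(w)=\left\langle J(k,k+q)\,|\alpha\cdot w|^2\right\rangle,\qquad R=D+GZ^2.$$

**Lemma 4** (Appendix D).

*(a) $G\|\zeta\|^2\le C\eta^2R$.*

*(b) $D\ge(1-\tau)\sum_q\Omega_q(\hat y(q))-C\eta R$.*

*(c) $D\ge cG\sum_{|q|\le\eta}|\Pi\hat y(q)|^2-CG^{-1/2}R$.*

By (a), the error in Lemma 3 is $O(\eta R)$. In Eq. (9), split the coefficient of $D$ as $(1-3\tau)+\tau/2+\tau/2$. Apply (b) to the first part and (c) to the second. This gives

$$\Xi_0(y)-\Xi_0(\delta\sigma)\ge\sum_qV_q(\hat y(q))+\frac\tau2D-CG^{-1/2}R,\tag{13}$$

where

$$V_q(w)=\tilde P_q(w)+(1-4\tau)\Omega_q(w)+cG\,\mathbf 1_{|q|\le\eta}|\Pi w|^2.$$

### E. Stiffness of the Competing Modes

We treat three regions of $q$.

*1. Modes farther than $\eta$ from both $0$ and $Q$.* Put

$$\chi(q)=\left\langle\frac1{\omega_k+\omega_{k+q}}\right\rangle,\qquad I_q(w)=\left\langle\frac{|\alpha\cdot w|^2}{4\omega_k}\right\rangle\le16G|w|^2.$$

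The substitution $k\to-k-q$ leaves $\alpha$ unchanged and exchanges $\omega_k$ with $\omega_{k+q}$. Hence $\Omega_q\ge I_q-32\chi(q)|w|^2$.

Here the two saddle points are not nested, and Eq. (A4) gives $\chi\le u_0G/32$. By Eqs. (8) and (12),

$$V_q(w)\ge(4u_0G-C-80\tau G-32\chi)|w|^2\ge u_0G|w|^2.$$

*2. Modes with $|q|\le\eta$.* By Eq. (8), $\ell_k(x_{k+q})=1+O(\omega_k+\eta)$. The weight $1/\omega$ concentrates at the saddle points, by Eq. (A3). At $q=0$, the vector $\alpha$ is $(0,0,4,4)$ at $k_X$ and $(4,4,0,0)$ at $k_Y$. The mean of $|\alpha\cdot w|^2$ over these two points is $16|\Pi w|^2$. Therefore

$$\tilde P_q(w)=4G\left[w^\dagger U(0)w-|\Pi w|^2\right]+O(\sqrt G)|w|^2.$$

Inversion symmetry makes $U(0)$ commute with $\Pi$. By (U1) and (U2), the bracket is at least $u_0|(1-\Pi)w|^2$. Adding the last term of $V_q$ gives $V_q(w)\ge cG|w|^2$.

*3. Modes $q=Q+p$ with $|p|\le\eta$.* At $p=0$, we have $\alpha=(2,2,2,2)$ at both saddle points. By Eqs. (12) and (A3), the $\perp\perp$ block of $\tilde P_Q$ is then at least $4u_0G-C\sqrt G$. With (S), this gives

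$$\tilde P_q(w)\ge2u_0G|w^\perp|^2-CG|p|^2|w^\parallel|^2.$$

Next consider

$$\bar J(p)=\langle J(k,k+p)\rangle=\frac G4-\frac{\chi(p)}2=\frac14\int_0^\infty\left\langle(e^{-s\omega_k}-e^{-s\omega_{k+p}})^2\right\rangle ds.$$

The triangle inequality gives $\bar J(lp)\le l^2\bar J(p)$ for integers $l\geq1$. For $p\ne0$, choose $l$ with $\eta\le|lp|\le2\eta$. Then $\bar J(lp)\ge G/5$ by Eq. (A4), and so

$$\bar J(Q+p)=\bar J(p)\ge\frac{G|p|^2}{20\eta^2}.$$

Also $\sum_e\alpha_e=8+\epsilon_k+\epsilon_{k+q}=8+O(\eta)$. This implies $|\alpha\cdot w|^2\ge|w^\parallel|^2-64|w^\perp|^2$. Keep only the fraction $u_0/16$ of $\Omega_q$, and use $\bar J\le G/4$:

$$V_q(w)\ge u_0G|w^\perp|^2+\left(\frac{u_0}{320\eta^2}-C\right)G|p|^2|w^\parallel|^2.$$

The coefficient in parentheses exceeds $1$ for large $\kappa$.

By Eq. (10), the three cases together give $\sum_qV_q\ge cGZ^2$. For large $\kappa$, Eq. (13) becomes

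$$\Xi_0(y)-\Xi_0(\delta\sigma)\ge cR.\tag{14}$$

If $R=0$, then $Z=0$, and $\zeta=0$ by Lemma 4(a). Together with Lemma 1, this proves the Proposition for $\nu=0$, and hence part (i) of the Theorem.

## IV. Polaronic Effects

### A. Energy of Added Carriers

A distortion can bind carriers by pulling levels into the gap or pushing them across it. We show that each such level costs an energy of order $v$.

Let $n_g$ be the number of eigenvalues of $B$ in $[-v/2,v/2]$. Each contributes at least $\min_k(\omega_k-v/2)^2/4\omega_k\ge v/16$ to $D$. Hence

$$v\,n_g\le16D.\tag{15}$$

Let $S=\operatorname{sign}B$, with $\operatorname{sign}0=1$. Then

$$4D=\|(B-S\omega)\omega^{-1/2}\|_2^2.\tag{16}$$

Let $\Theta$ be translation by $e_1$ followed by multiplication by $\sigma$. It commutes with $\omega$ and anticommutes with $A$. The operators $B'=-\Theta B\Theta^{-1}$ and $S'=-\Theta S\Theta^{-1}$ therefore also satisfy Eq. (16).

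By Eq. (D1), $B-B'$ has bounded range and $\|B-B'\|_2\le C(Z+\|\zeta\|)$. Equation (D2) and Lemma 4(a) then give $\|(B-B')\omega^{-1/2}\|_2^2\le CR$. By the triangle inequality,

$$v\|S-S'\|_2^2\le\|(S-S')\omega^{1/2}\|_2^2\le CR.$$

Any two orthogonal projectors satisfy $|\operatorname{Tr}(\Gamma-\Gamma')|\le\|\Gamma-\Gamma'\|_2^2$, because $\operatorname{Tr}\Gamma\Gamma'$ is at most the smaller rank (compare Ref. [14]). Apply this to $(1+S)/2$ and $(1+S')/2$. Since $\operatorname{Tr}S'=-\operatorname{Tr}S$, we obtain

$$v\,|\operatorname{Tr}S|\le CR.\tag{17}$$

For $|\nu|\le v/4$, the bound $r\ge1/2$ gives

$$\Phi_\nu(x)\le\Phi_0(x)-\nu\mathbf 1_{x\ge0}+|\nu|\mathbf 1_{|x|\le v/2}.$$

Also $\Xi_\nu(\delta\sigma)=\Xi_0(\delta\sigma)+\nu N/2$. Combining these with Eqs. (14), (15) and (17),

$$\Xi_\nu(y)-\Xi_\nu(\delta\sigma)\ge cR-|\nu|\left(\tfrac12|\operatorname{Tr}S|+n_g\right)\ge\left(c-\frac{C|\nu|}v\right)R.$$

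For small $c_1$, this and Lemma 1 prove the Proposition. The proof of the Theorem is complete. ∎

In the rigid breathing lattice, one added carrier costs about $4\delta/\mu$, measured from $\mu$. Equation (6) therefore has the optimal order in $\delta$. Polarons, bipolarons and charged domain walls can recover at most a fixed fraction, less than one, of this cost. The van Hove filling is thus stable over a range of chemical potentials comparable to the gap.

### B. Band Narrowing

The two antibonding subbands in the ground state are $f(m\pm\omega_k)$. At $k=k_X+p$ or $k_Y+p$,

$$f(m\pm\omega_k)=f(m\pm v)\pm\frac{a^2(p_1^2-p_2^2)^2}{4v\,f(m\pm v)}+O(|p|^6),$$

where the last constant depends on $v$. Both curvatures vanish. As $L\to\infty$, the density of states at a distance $E$ from either gap edge diverges as $E^{-1/2}\ln(1/E)$.

Enhanced singularities at the edges of a density-wave gap are known [15]. The Theorem shows that here they belong to the exact ground state.

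## V. Discussion

### A. Comparison with Earlier Work

The Theorem confirms that the O–O stretch is the dominant mode, but it selects a different pattern from Ref. [2]. The mode used there modulates only the $x$ links. For $U=1$, equal elastic energy and small amplitude, its gap is smaller than the breathing gap by a factor $\sqrt2$. It is never a minimizer in the regime of the Theorem. Neither is a Cu–Cu stretch, a ferroelectric shift, a shear, or any multimode state of the type found in Ref. [6].

The pattern agrees with the simulations [3,4], and Eq. (6) is an exact counterpart of the filling plateau seen in Ref. [4]. Those simulations include a small O–O hopping and are not restricted to weak coupling, so their parameters are not covered here.

### B. Limitations and Future Work

Some restriction on the coupling is necessary. Take $U=1$ and $\kappa\to0$. Since $\langle|\epsilon|\rangle\le2$, every breathing state has

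$$E_N(s\sigma)\ge N(4\kappa s^2-\sqrt6\,|s|-C)\ge-\frac{3N}{8\kappa}-CN.$$

Displacing instead $N/2$ oxygens with disjoint pairs of Cu neighbors gives $E_N\le N(\kappa s^2-\sqrt2|s|+C)$. The minimum of this bound is $-N/2\kappa+CN$, which is lower for small $\kappa$.

We have not computed $\kappa_0$, and we do not know whether (U2) can be removed. Equation (6) bounds the energy of the doped material but does not identify its structure. The narrowing in Section IV.B is static and occurs at the Fermi level. It neither proves nor refutes the dynamic narrowing away from the Fermi level proposed in Ref. [2], which requires quantum phonons.

## VI. Conclusions

At weak coupling and the van Hove filling, the static three-band model has exactly two ground-state distortions. They are the breathing patterns with amplitude given by Eq. (5). Their gap survives arbitrary lattice relaxation around added carriers, up to a constant factor, and both gap edges carry an extended vHs.

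## Appendix A: Zone Averages

We first take $L=\infty$. The square-lattice density of states is $(2\pi^2)^{-1}\ln(16/|\epsilon|)+O(|\epsilon|)$. Substituting $\epsilon=s\sinh u$ gives, for $s\le1$,

$$\mathcal G(s):=\langle(\epsilon^2+s^2)^{-1/2}\rangle=\frac{\ln^2(32/s)}{2\pi^2}+O(1).\tag{A1}$$

Since $G=\mathcal G(v/a)/a$, the right side of Eq. (4) is $(2/\pi^2\mu_0)\ln^2(4/\delta)+O(1)$. At the two values

$$\delta_\mp=4e^{-\pi\sqrt{\kappa\mu_0/2}}(1\mp C\kappa^{-1/2}),$$

with $C$ large, it lies above $\kappa+1$ and below $\kappa-1$ respectively. Continuity gives Eq. (5).

For $s=\eta$ or $\sqrt\eta$, the same density of states gives $\langle\mathbf 1_{|\epsilon|\ge s}/\omega\rangle=(1+o(1))\ln^2(1/s)/2\pi^2$. For small $\gamma$, it follows that

$$\langle\mathbf 1_{|\epsilon|\ge\sqrt\eta}/\omega\rangle\ge cG,\qquad\langle\mathbf 1_{|\epsilon|\le\eta}/\omega\rangle\ge G/2.\tag{A2}$$

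Now put $\theta_\pm=(k_1\pm k_2-\pi)/2$. These angles are uniformly distributed modulo $\pi$, and $\epsilon=4\sin\theta_+\sin\theta_-$. The average of $1/\omega$ over either angle is at most $C\ln(1/v)$ divided by the absolute sine of the other. Hence

$$\left\langle\frac{|\sin\theta_+|+|\sin\theta_-|}\omega\right\rangle\le C\sqrt G.$$

The numerator controls the distance from $k$ to $\{k_X,k_Y\}$. Let $h$ have a bounded Lipschitz constant, and let $b$ be either $1$ or $\mathbf 1_{|\epsilon|\ge\sqrt\eta}$. Symmetrizing under $k\to k+Q$ gives

$$\langle bh/\omega\rangle=\langle b/\omega\rangle\,\frac{h(k_X)+h(k_Y)}2+O(\sqrt G).\tag{A3}$$

Suppose that $q$ is at least $\eta$ from both $0$ and $Q$. The shift $k\to k+q$ then moves one angle, say $\theta_+$, by at least $c\eta$ modulo $\pi$. So $|\sin\theta_+|\ge c'\eta$ at either $k$ or $k+q$. Therefore

$$\chi(q)\le2\left\langle\frac{\mathbf 1_{|\sin\theta_+|\ge c'\eta}}\omega\right\rangle\le C\ln\frac1v\ln\frac1\eta\le C\gamma G\le\frac{u_0G}{32}.\tag{A4}$$

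Here $C$ is independent of $\gamma$, so the last step holds for small $\gamma$.

At fixed $\kappa$, these estimates and Appendix B need only finitely many zone averages. The corresponding sums converge as $L\to\infty$, uniformly for $\delta\in[\delta_-,\delta_+]$. This defines $L_0(\kappa)$.

## Appendix B: Amplitude of the Optimal Distortion

We have $\Xi_\nu/\mu=\kappa\,y\cdot Uy-2\operatorname{Tr}\max(H-\mu-\nu/2\mu,0)$. The trace grows at most linearly in $y$, so a minimizer exists.

At a minimizer, let $\Gamma_H$ project onto the levels above $\mu+\nu/2\mu$. By the variational principle, $y$ also minimizes $\kappa\,y\cdot Uy-2\operatorname{Tr}\Gamma_HH(y)$ with $\Gamma_H$ held fixed. The constant vector is an eigenvector of $U$, so

$$\kappa Uy=\rho-\bar\rho,\qquad\rho_{je}=\operatorname{Tr}\Gamma_H\,\partial H/\partial y_{je},\tag{B1}$$

where $\bar\rho$ is the mean of $\rho$.

The symbol $U(q)^{-1}$ is smooth, so $U^{-1}$ is bounded on $\ell^\infty$ uniformly in $L$. Since $|\rho_{je}|\le1$, we get the preliminary bound $\|y\|_\infty\le C/\kappa$.

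To improve it, put $s=C\|y\|_\infty+v$, with $C$ chosen so that $s$ bounds the operator norm of $B-A$. Expressing the eigenvectors of $H$ through those of $M$ gives

$$\rho_{je}=\operatorname{Tr}\left[\Gamma g(B)\,\partial M/\partial y_{je}\right].$$

Here $\Gamma=\mathbf 1(B>x_\nu)$, where $F(x_\nu)=\nu$ and $|x_\nu|\le v$. The function $g$ is smooth, has compact support, and equals $1/[2f(m+x)]$ on $[-1,5]$.

We compare $\Gamma g(B)$ with $g(A)h(A)$, where

$$h(x)=\frac12+\frac{x}{2\sqrt{x^2+s^2}}=\frac12+\frac1\pi\int_0^\infty\operatorname{Re}\frac{du}{x-i\sqrt{s^2+u^2}}.$$

For $|\theta|\ge s$, the resolvent identity gives

$$\|(B-i\theta)^{-1}\phi\|\le2\|(A-i\theta)^{-1}\phi\|.$$

If $\phi=|j\rangle$ or $g(A)|j\rangle$, the square of the right side is at most $C\langle(\epsilon^2+\theta^2)^{-1}\rangle$. We now bound site matrix elements in three steps.

1. Since $|\Gamma-h(B)|\le Cs^2(B^2+s^2)^{-1}$, the elements of $g(B)[\Gamma-h(B)]$ are at most $Cs^2\langle(\epsilon^2+s^2)^{-1}\rangle\le Cs\,\mathcal G(s)$.
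2. Since $g$ is smooth, $[g(B)-g(A)]h(B)$ has operator norm $O(s)$.
3. By the resolvent identity, the elements of $g(A)[h(B)-h(A)]$ are at most $Cs\int_0^\infty\langle(\epsilon^2+s^2+u^2)^{-1}\rangle\,du\le Cs\,\mathcal G(s)$.

The matrix $\partial M/\partial y_{je}$ has at most three nonzero entries, each within $O(s)$ of its value at $y=0$. Thus $\rho_{je}$ differs by $O(s\,\mathcal G(s))$ from a quantity which, by symmetry, is the same on every link. Equation (B1) now gives

$$\kappa\|y\|_\infty\le Cs\,\mathcal G(s).$$

Either $\|y\|_\infty\le v$, or $s\le C\|y\|_\infty$ and hence $\mathcal G(s)\ge c\kappa$. In the second case, Eq. (A1) and the monotonicity of $\mathcal G$ give $s\le e^{-\gamma_1\sqrt\kappa}$, with $\gamma_1>0$ independent of $\gamma$. Taking $4\gamma\le\gamma_1$ proves Lemma 1.

## Appendix C: Expansion about the Two Breathing States

### 1. Anharmonic terms

An invariant linear form is a multiple of $\sum y_{je}$, so it vanishes by Eq. (1). This removes the linear part of $P$.

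Write the terms of degree three and higher as $\sum_jP^{(j)}$. Each $P^{(j)}$ is a translate of one local polynomial that is invariant under the point group. Near site $j$, put

$$y_{j+r,e}=\sigma_r\varphi_j+z^{(j)}_{re}.$$

Then $\sum_j|z^{(j)}|^2\le CZ^2$. Taylor expansion in $z$ gives

$$P^{(j)}=h(\varphi_j)+d(\varphi_j)\cdot z^{(j)}+O(G\eta^4|z^{(j)}|^2).$$

The polynomial $h(s)$ starts at order $s^3$, and the vector polynomial $d(s)$ starts at order $s^2$. Dividing by $s^2-\delta^2$,

$$h(s)=h_0+h_1s+(s^2-\delta^2)(h_2+h_3s)+O\!\left(G(s^2-\delta^2)^2\right),$$

$$d(s)=d_0+d_1s+O(G|s^2-\delta^2|).$$

Here $h_2,d_1=O(G\delta^2)$ and $h_3=O(G)$. The vectors $d_0$ and $d_1$ are invariant under the point group.

Now sum over $j$. The $h_1$ and $d_0$ terms are invariant linear forms and vanish. The $d_1$ term is an invariant quadratic form vanishing on $\sigma$, so it is $O(G\delta^2Z^2)$ by (S).

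For the $h_3$ term, let $g(s)=s^3-3\delta^2s$. Since $\sum_j\varphi_j=0$,

$$\sum_j\varphi_j\zeta_j=\sum_jg(\varphi_j)=\frac14\sum_{\langle jj'\rangle}[g(\varphi_j)-g(-\varphi_{j'})].$$

Between $\varphi_j$ and $-\varphi_{j'}$ we have $|g'|\le3|\zeta_j|+C\eta^4|\varphi_j+\varphi_{j'}|$. The sum is therefore $O(\|\zeta\|Z+\eta^4Z^2)$.

Collecting terms,

$$P(y)=\text{const}+\tilde P(y)+(c_*+h_2)\sum_j\zeta_j+O(G)\left(\|\zeta\|^2+\|\zeta\|Z+\eta^4Z^2\right).$$

For $y=s\sigma$, both $\tilde P$ and $Z$ vanish. Stationarity at $s=\delta$ then forces $c_*=-h_2=O(G\delta^2)$, and the constant equals $P(\delta\sigma)$. This proves the first statement of Lemma 3.

### 2. Harmonic terms

Write $B=(A-4\delta^2)+W+W_2(y)$, with $W_2$ quadratic in $y$. The second-order part of $\langle k|p_k(B)|k\rangle$ is

$$p_k'(x_k)\langle k|W_2|k\rangle+\sum_{k'}p_k[x_k,x_k,x_{k'}]\,|\langle k'|W|k\rangle|^2,$$

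where the square brackets denote a divided difference.

Since $x_k+\omega_k=O(\omega_k)$, we have $p_k'(x_k)=O(1)$. The product rule for divided differences gives

$$p_k[x_k,x_k,x_{k'}]=\frac{\ell_k(x_{k'})}{4\omega_k}+O(1).$$

Equation (12) follows from Eq. (11), $\kappa\mu=4G+O(1)$ and $c_*=O(1)$.

## Appendix D: Lower Bounds on the Remainder

Put $W'=W_2(y)-W_2(\delta\sigma)$. Inspection of Eq. (2) gives

$$B=aA+W+W',\qquad\|W-8\varphi\|_2\le CZ,\qquad\|W'\|_2\le C(\|\zeta\|+\eta^4Z),\tag{D1}$$

where $\varphi$ acts as a diagonal matrix.

For any matrix $Y$ of bounded range, Fourier transforming each diagonal gives

$$N|\langle k+q|Y|k\rangle|^2\le\beta_q(Y)^2,\qquad\sum_q\beta_q(Y)^2\le C\|Y\|_2^2,\tag{D2}$$

with $\beta_q(Y)$ independent of $k$.

### 1. Long-wavelength bounds

We have

$$(|B|-\omega_k)^2=(B^2-\omega_k^2)(|B|+\omega_k)^{-2}(B^2-\omega_k^2).$$

Since $B-A$ has operator norm $O(\eta^4)$, we also have $(|B|+\omega_k)^2\le C(A^2+\omega_k^2+\eta^2)$. Inversion reverses this operator inequality. Keeping only momentum transfers $|q|\le\eta$,

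$$D\ge c\sum_{|q|\le\eta}\left\langle\frac{N|\langle k+q|B^2-\omega^2|k\rangle|^2}{\omega_k(\epsilon_k^2+\eta^2)}\right\rangle.\tag{D3}$$

By Eq. (D1),

$$B^2-\omega^2=a\{A,W+W'\}+64\zeta+Y,\qquad Y=(W+W')^2-64\varphi^2,$$

with $\|Y\|_2\le C\eta^4(Z+\|\zeta\|)$. Thus $\sqrt N$ times the matrix element in Eq. (D3) equals

$$a(\epsilon_k+\epsilon_{k+q})\left[\alpha\cdot\hat y(q)+O(\beta_q(W'))\right]+64\hat\zeta(q)+O(\beta_q(Y)).\tag{D4}$$

*Proof of (a).* Restrict Eq. (D3) to $|\epsilon_k|\le\eta$, where $\epsilon_k+\epsilon_{k+q}=O(\eta)$. Use Eq. (A2) and $\sum_{|q|\le\eta}|\hat y|^2\le CZ^2$ to get

$$D\ge cG\eta^{-2}\sum_{|q|\le\eta}|\hat\zeta(q)|^2-CG(Z^2+\|\zeta\|^2).$$

For the remaining momenta, $\zeta_j-\zeta_{j'}=(\varphi_j+\varphi_{j'})(\varphi_j-\varphi_{j'})$ gives

$$\sum_{|q|>\eta}|\hat\zeta(q)|^2\le C\eta^{-2}\sum_{\langle jj'\rangle}(\zeta_j-\zeta_{j'})^2\le C\eta^6Z^2.$$

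Combining the two bounds and absorbing the term $CG\|\zeta\|^2$ proves (a).

*Proof of (c).* Restrict Eq. (D3) instead to $|\epsilon_k|\ge\sqrt\eta$, where $|\epsilon_k+\epsilon_{k+q}|\ge|\epsilon_k|$. The squared modulus of (D4), divided by $\epsilon_k^2+\eta^2$, is then at least

$$c|\alpha\cdot\hat y|^2-C\beta_q(W')^2-\frac C\eta\left(|\hat\zeta|^2+\beta_q(Y)^2\right).$$

By Eqs. (A2) and (A3), the weighted average of the first term is at least $cG|\Pi\hat y|^2-C\sqrt G|\hat y|^2$. The other terms sum to $O(G\|\zeta\|^2/\eta+G\eta^7Z^2)$, which is $O(\eta R)$ by (a). This proves (c).

### 2. Bound at general momentum

This step completes a square, in the manner of the proofs of translation invariance in BCS theory [16]. By Eq. (16) and the hermiticity of $B$ and $S$,

$$D=\frac18\sum_{k,k'}\left(\frac{|B_{k'k}-\omega_kS_{k'k}|^2}{\omega_k}+\frac{|B_{k'k}-\omega_{k'}S_{k'k}|^2}{\omega_{k'}}\right).$$

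Minimizing each term over the complex number $S_{k'k}$ gives

$$D\ge\sum_{k,k'}J(k,k')|B_{k'k}|^2.$$

The part $aA$ of $B$ drops out, because $J(k,k)=0$. For the rest, use

$$|W_{k'k}+W'_{k'k}|^2\ge(1-\tau)|W_{k'k}|^2-\tau^{-1}|W'_{k'k}|^2.$$

The first term gives $(1-\tau)\sum_q\Omega_q$. By Eq. (D2) and $\bar J\le G/4$, the second contributes $O(G\|W'\|_2^2)$. This is $O(\eta R)$ by Eq. (D1) and (a), which proves (b).
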